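\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}

\newcommand\F{\mathcal F}
\newcommand\E{\mathcal E}
\newcommand\G{\mathcal G}
\newcommand\K{\mathcal K}
\newcommand\V{\mathcal V}
\newcommand\Ii{\mathcal I}
\newcommand\Oc{\mathcal O}
\newcommand\ZZ{\mathbb Z}
\newcommand\CC{\mathbb C}
\newcommand\RR{\mathbb R}
\newcommand\Pp{\mathbb P}
\newcommand\Pt{\mathbb P^3}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\codim}{codim}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{coroll}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\begin{document}

\title[Severi varieties of nodal curves on threefolds]{Severi varieties of nodal curves on projective threefolds: irreducibility, normality and the exact bound for regularity}
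\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a smooth projective threefold, $\E$ a globally generated rank-two vector bundle and $L$ a very ample line bundle on $X$. Flamini proved that the Severi variety $\V_\delta(\E\otimes L^{\otimes k})$ of sections vanishing on irreducible $\delta$-nodal curves is smooth and of the expected dimension when $\delta\le k+1$. We find how far each of these two conclusions extends for large $k$. The dimension is the expected one for all $\delta\le\varepsilon k^3$, where $\varepsilon>0$ depends only on $(X,L)$. In this range, whose order is optimal, the Severi variety is a non-empty, irreducible, normal local complete intersection. In the same range it is smooth if and only if $\delta<ek+c$, for two integers $e$ and $c$ determined by certain curves in $X$. We also give an effective regularity bound, sharp for every value of $e$, and we compute $e$ and $c$ for complete intersections in $\Pt$.
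\end{abstract}

\maketitle

\section*{Introduction}

The basic questions about a family of nodal curves are whether it is non-empty, of the expected dimension, smooth, and irreducible. For curves on surfaces one often has positive answers until the number of nodes reaches a fixed fraction of the dimension of the linear system (see, for instance, \cite{CS} and \cite{GLS}). For curves on threefolds much less is known.

Let $X$ be a smooth projective threefold, $L$ a very ample line bundle and $\E$ a globally generated rank-two vector bundle on $X$. Put $\E(k)=\E\otimes L^{\otimes k}$. The {\em Severi variety}
$$\V_\delta(\E(k))\subset\Pp(H^0(\E(k)))$$
parametrizes the sections whose zero-locus is an irreducible curve with $\delta$ nodes and no other singularity. The ambient space has dimension asymptotic to $L^3k^3/3$. A point of the Severi variety is {\em regular} if the scheme is smooth there and has the expected codimension $\delta$.

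Ballico and Chiantini \cite{BC} studied these schemes for $X=\Pt$. They proved an asymptotic regularity result and found non-regular points with collinear nodes. Flamini described the tangent spaces on any $X$ and proved that $\V_\delta(\E(k))$ is regular at each point if
$$(*)\qquad \delta\le k+1$$
(\cite[Theorem 4.5]{F1}; see also \cite{F2}). He obtained larger bounds at points whose nodes are assumed to be suitably placed, for example in very general position \cite[\S 5]{F1}. These give no control on the other points or the other components. To our knowledge, $(*)$ has remained the best general bound both for smoothness and for the dimension.

We show that these two properties have very different ranges of validity. For the dimension, the linear bound can be replaced by a cubic one, with no assumption on the position of the nodes.

\medskip
\noindent{\bf Theorem} (see Theorem \ref{thm:cubic}). {\em There is $\varepsilon>0$, depending only on $(X,L)$, with the following property. For $k\gg0$ and every $0\le\delta\le\varepsilon k^3$, the scheme $\V_\delta(\E(k))$ is a non-empty, irreducible, normal local complete intersection of the expected dimension. Its singular locus has codimension at least $k/30$ in it.}
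\medskip

Thus the range is a positive fraction of $h^0(\E(k))$. It cannot be extended to all $\delta<h^0(\E(k))$: for every $(X,\E,L)$ there are components of excessive dimension with $\delta\sim\frac34h^0(\E(k))$ (Proposition \ref{prop:excess}). We do not determine the best value of $\varepsilon$.

Smoothness, on the other hand, always fails at a linear threshold, and we find this threshold exactly. It is governed by what we call {\em obstructing pairs} (Definition \ref{def:pair}). Such a pair consists of a reduced curve $\Gamma\subset X$ and a section of a twist of $\E$, and it gives rise to a non-zero nilpotent map $\E|_\Gamma\to\E|_\Gamma\otimes\omega_\Gamma$. It has a degree, namely $\deg\Gamma$, and an integral weight. Let $e$ be the least degree of an obstructing pair, and $c$ the least weight in that degree. Let $m_0$ be an integer such that the kernel of $H^0(\E)\otimes\Oc_X\to\E$, twisted by $L^{\otimes m_0}$, is globally generated.

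\medskip
\noindent{\bf Theorem} (see Theorem \ref{thm:exact}). {\em
\begin{itemize}
\item[(i)] If $k\ge\max\{1,2m_0-3\}$ and $\delta<n(k+3-n)$ for some integer $1\le n\le e$, then $\V_\delta(\E(k))$ is regular at each point.
\item[(ii)] For $k\gg0$ and $\delta\le k^3/200$, the scheme $\V_\delta(\E(k))$ is regular at each point if and only if $\delta<ek+c$.
\end{itemize}}
\medskip

For $n=1$ the inequality in (i) is $(*)$. Every value of $e$ occurs in an example with $c=e(3-e)$, so (i) is sharp. For complete intersections of type $(k,k+m)$ in $\Pt$, the threshold $ek+c$ equals $3k$ if $m=0$, $2k+2$ if $m=1$, and $k+m$ if $m\ge2$.

The closest analogue we know concerns nodal surfaces of degree $k\geq 8$ in $\Pt$. Kloosterman \cite{K} shows that non-regular points first occur with $4k-4$ nodes. For even $k$ he also describes components of excessive dimension with only $k(k-1)/2$ nodes, so our first theorem has no counterpart for nodal surfaces.

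For the first theorem we follow a strategy used for plane curves in \cite{GLS}: we show that the sections whose nodes have bad postulation are too few to fill a component. The estimate rests on three facts. Badly placed nodes lie on surfaces of small degree. Keeping a node on such a surface doubles the number of conditions it imposes. At least three fifths of these conditions are independent. Since $2\cdot\frac35>1$, the bad locus has codimension greater than $\delta$. For the second theorem we use the theory of maximal growth of Hilbert functions, as in \cite{K}, to put dependent nodes on a curve of small degree. Results of this kind on Cayley--Bacharach sets can be found in \cite{B} and \cite{P}.

Section \ref{S:1} fixes notation and states the results we quote. In Section \ref{S:2} we define obstructing pairs and construct nodal sections. Section \ref{S:3} contains the estimates on the postulation of nodes. The two theorems are proved in Sections \ref{S:4} and \ref{S:5}, and Section \ref{S:6} contains the examples.

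\section{Notation and preliminaries}\label{S:1}

We work over $\CC$, and $X$, $\E$, $L$ are as in the Introduction. We embed $X\subset\Pp^r$ by $|L|$, and degrees and twists refer to $L$. The notation $k\gg0$ refers to a lower bound that does not depend on $\delta$. Since $\E$ is globally generated,
\begin{equation}\label{eq:deg}
L\cdot c_2(\E(k))\ge k^2\qquad(k\ge0).
\end{equation}

Put $R_j=H^0(\Oc_X(j))$ and $R=\bigoplus_{j\geq0}R_j$. For a closed subset $Y\subset X$, let $\Ii_Y$ be its ideal sheaf and $I_Y\subset R$ its ideal. If $Y$ is finite, put $H_Y(j)=\dim(R/I_Y)_j$. This function is non-decreasing, and we say that $Y$ is {\em separated in degree $j$} if $H_Y(j)=|Y|$.

Let $s$ be a section of a rank-two bundle $\F$. A point $p$ of the zero-locus $V(s)$ is a {\em node} if, in a suitable local frame,
\begin{equation}\label{eq:node}
s=(f,g),\qquad df(p)=0,\qquad dg(p)\ne0,
\end{equation}
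and the Hessian of $f$ is non-degenerate on $\ker dg(p)$. Let $\lambda_p$ be a non-zero linear form on the fibre of $\F$ at $p$ that kills the image of $ds(p)$. In the frame \eqref{eq:node} it is the first coordinate, up to a scalar. For a finite set $N$ of nodes, let $\F^N\subset\F$ be the sheaf of sections $t$ with $\lambda_p(t(p))=0$ for all $p\in N$. This is the sheaf of \cite[Theorem 3.4]{F1}.

For $[s]\in\V_\delta(\F)$ we write $C=V(s)$ and $\Sigma={\rm Sing}(C)$. We recall the local equations of $\V_\delta(\F)$, with its usual scheme structure. Let $p\in\Sigma$ and let $s'=(f',g')$ be close to $s$. The restriction of $f'$ to the surface $g'=0$ has exactly one critical point near $p$, which is non-degenerate and depends holomorphically on $s'$. Let $\Phi_p(s')$ be the critical value. Integrality of $V(s')$ is an open condition, so the cone over $\V_\delta(\F)$ is defined near $s$ by the $\delta$ equations $\Phi_p=0$. In particular, {\em every component of $\V_\delta(\F)$ has codimension at most $\delta$}. The differential of $\Phi_p$ at $s$ is $t\mapsto\lambda_p(t(p))$. Hence, as in \cite[Corollary 3.9]{F1},
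\begin{equation}\label{eq:reg}
[s]\text{ is regular}\iff\text{the $\lambda_p$, $p\in\Sigma$, are linearly independent on }H^0(\F).
\end{equation}

We shall use the following two results.

\begin{theorem}[Macaulay; Bigatti--Geramita--Migliore]\label{thm:BGM}
Let $Z\subset\Pp^r$ be a finite set and let $\Delta$ be the first difference of its Hilbert function in $\Pp^r$.
\begin{itemize}
\item[(i)] If $\Delta(j)\le j$, then $\Delta(j+1)\le\Delta(j)$.
\item[(ii)] If $1\le\Delta(j)=\Delta(j+1)\le j$, then the forms of degree at most $j$ vanishing on $Z$ generate a saturated, $j$-regular ideal. It defines a reduced scheme of dimension one and degree $\Delta(j)$, possibly with isolated points.
\end{itemize}
\end{theorem}

\noindent See \cite[Theorem 3.6]{BGM} and the survey \cite{M}.

\begin{theorem}[Ein--Lazarsfeld--Smith \cite{ELS}]\label{thm:ELS}
A form with multiplicity at least $6$ at each point of a finite set $B\subset\Pt$ lies in the square of the homogeneous ideal of $B$.
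\end{theorem}

Finally, let $\Gamma\subset X$ be a reduced curve, possibly reducible, with normalization $\nu:\widetilde\Gamma\to\Gamma$. For a rational differential $\alpha$ on $\widetilde\Gamma$ and $p\in\Gamma$, let $\Res_p\alpha$ be the sum of its residues at the points over $p$. The stalk of the dualizing sheaf $\omega_\Gamma$ at $p$ consists of the $\alpha$ such that $\Res_p(f\alpha)=0$ for all $f\in\Oc_{\Gamma,p}$.

\begin{lemma}\label{lem:omega}
If $\deg\Gamma=d$, there is an injective homomorphism $\omega_\Gamma\to\nu_*\nu^*\Oc_\Gamma(d-3)$. In particular, $h^0(\omega_\Gamma(-j))=h^1(\Oc_\Gamma(j))=0$ for $j\ge d-2$.
\end{lemma}

\begin{proof}
A general projection $\rho$ maps $\Gamma$ birationally onto a plane curve $\Gamma_0$ of degree $d$. The description by residues gives $\rho_*\omega_\Gamma\subset\omega_{\Gamma_0}\cong\Oc_{\Gamma_0}(d-3)$. So $\omega_\Gamma$ lies in the $\Oc_{\widetilde\Gamma}$-module generated by $\omega_{\Gamma_0}$, which is isomorphic to $\nu^*\Oc_\Gamma(d-3)$.
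\end{proof}

\section{Obstructing pairs and a construction of nodal sections}\label{S:2}

\begin{definition}\label{def:pair}
Let $\Gamma\subset X$ be a reduced curve or the empty set, and let $0\ne s_0\in H^0(\E(k_0))$ for some $k_0\in\ZZ$. The pair $(\Gamma,s_0)$ is {\em admissible} if $V(s_0)\cap\Gamma$ is finite and each of its points is either a point where $ds_0$ has rank two or a node of $V(s_0)$. Let $N$ be the set of these nodes. The {\em degree} and the {\em weight} of the pair are
$$d=\deg\Gamma,\qquad w=|N|-k_0d.$$
An admissible pair is {\em obstructing} if $\Gamma\ne\emptyset$ and there is a homomorphism
$$\theta:\E(k_0)^N\longrightarrow\omega_\Gamma,$$
non-zero on each component of $\Gamma$, such that $\theta(s_0)=0$.
\end{definition}

We also regard $\theta$ as a map from $\E(k_0)$ to the rational differentials on $\widetilde\Gamma$.

\begin{remark}\label{rem:exist}
Obstructing pairs exist. Let $s_0\in H^0(\E)$ be general, so that $\dim V(s_0)\le1$. Let $\Gamma$ be the intersection of two general members of $|\Oc_X(a)|$. It is disjoint from $V(s_0)$, and for large $a$ there is a non-zero map $\det\E|_\Gamma\to\omega_\Gamma$. Composing it with $v\mapsto s_0\wedge v$ gives $\theta$.
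\end{remark}

\begin{proposition}\label{prop:construct}
Let $(\Gamma,s_0)$ be an admissible pair and $Y\subset X\setminus(\Gamma\cup V(s_0))$ a finite set. Let $a\ge0$ and $k>\max\{2a,k_0\}$ be such that $\Ii_{\Gamma\cup Y}(a)$ and $\Ii_Y(k-k_0)$ are globally generated. Put
$$s=\psi s_0+t,\qquad \psi\in H^0(\Ii_Y(k-k_0)),\quad t\in H^0(\Ii_{\Gamma\cup Y}^2\otimes\E(k)).$$
If $(\psi,t)$ is general, then $[s]\in\V_\delta(\E(k))$ with $\delta=dk+w+|Y|$. If moreover the pair is obstructing, then $[s]$ is not regular.
\end{proposition}

\begin{proof}
A general $\psi$ has non-zero differential at the points of $Y$. On $\Gamma$ it has a set $Q$ of $(k-k_0)d$ simple zeros, which avoids any prescribed finite set, in particular ${\rm Sing}(\Gamma)$ and $V(s_0)\cap\Gamma$. The zeros of $s$ on $\Gamma\cup Y$ are the points of $V(s_0)\cap\Gamma$, $Q$ and $Y$.

At $p\in V(s_0)\cap\Gamma$ we have $ds(p)=\psi(p)\,ds_0(p)$. So $V(s)$ is smooth at $p$ if $p\notin N$. If $p\in N$, it is singular at $p$, with the same form $\lambda_p$. The singularity is a node for $t=0$, hence for general $t$.

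At $p\in Q\cup Y$, trivialize $L$ and take a frame $(v,s_0)$. Then $s=(t_1,\psi+t_2)$, with $t_1,t_2$ vanishing to order at least two. Since $\Ii_{\Gamma\cup Y}^2\otimes\E(k)$ is globally generated, the quadratic part of $t_1$ restricts to an arbitrary quadratic form on the plane $\ker d\psi(p)$. So $p$ is a node for general $t$, and $\lambda_p$ is the coefficient of $v$.

Let $U=X\setminus(\Gamma\cup Y)$. As $k>2a$, the sections $t$ take arbitrary values at any two distinct points of $U$. Hence the universal zero-locus in $U$ is a vector bundle over $U$. Likewise, its fibre square over the space of pairs $(\psi,t)$ is, away from the diagonal, a vector bundle over $U\times U$ minus the diagonal, and so is irreducible. It follows that $V(s)\cap U$ is a smooth irreducible curve, or is empty, for general $(\psi,t)$. Now $V(s)\ne\emptyset$ by \eqref{eq:deg}, it has no isolated points, and $V(s)\setminus U$ is finite. Therefore $V(s)$ is an irreducible nodal curve with $\Sigma=N\cup Q\cup Y$. This set has $dk+w+|Y|$ elements.

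Suppose that the pair is obstructing. We may assume that $\theta$ is surjective at the points of $Q$. The map $\theta/\psi$ sends $\E(k)^\Sigma$ into $\omega_\Gamma$. This is clear away from $Q$, and at $p\in Q$ it follows from $\theta(s_0)=0$ and the description of $\lambda_p$. So the functional $t'\mapsto\Res_p(\theta(t')/\psi)$, on the stalk of $\E(k)$ at $p\in\Gamma$, is zero for $p\notin\Sigma$ and is a multiple of $\lambda_p$ for $p\in\Sigma$. For $p\in Q$ the multiple is non-zero. The residue theorem now gives a non-trivial relation among the $\lambda_p$ on $H^0(\E(k))$, and we conclude by \eqref{eq:reg}.
\end{proof}

\begin{coroll}\label{cor:construct}
For $k\gg0$ and $0\le\delta\le k^3/200$, the scheme $\V_\delta(\E(k))$ is non-empty. Given an obstructing pair of degree $d$ and weight $w$, this scheme has a non-regular point for $k\gg0$ and $dk+w\le\delta\le k^3/200$.
\end{coroll}

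\begin{proof}
For the first statement use a pair with $\Gamma=\emptyset$, so that $d=w=0$. In both cases put $u=\lfloor k/3\rfloor$ and let $Y$ consist of $\delta-dk-w$ general points of $X$. For $k\gg0$ we have $|Y|\le\binom{u+2}3$, so $Y$ imposes independent conditions on forms of degree $u-1$. Its ideal in $\Pp^r$ is therefore $u$-regular, and $\Ii_Y(u)$ is globally generated. Fix $a_0\geq0$ such that $\Ii_\Gamma(a_0)$ is globally generated. For $k\gg0$, Proposition \ref{prop:construct} applies with $a=u+a_0$.
\end{proof}

\section{Postulation of nodes and surfaces of small degree}\label{S:3}

We first bound from below the number of conditions imposed by nodes that lie on a surface of small degree.

\begin{lemma}\label{lem:koszul}
There is a positive integer $\kappa$, depending only on $(X,L)$, with the following property. Let $S\subset X$ be an irreducible surface of degree $d$, and let $G_i\in R_{a_i}$, $i=1,2,3$, have no common zero on $S$. Then
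$$R_j=(I_S,G_1,G_2,G_3)_j\qquad\text{for }j\ge a_1+a_2+a_3+\kappa d.$$
\end{lemma}

\begin{proof}
The classes of the effective $\RR$-divisors $D$ with $D\cdot L^2=1$ form a bounded subset of $N^1(X)_\RR$. So we can choose $\kappa$ such that $\kappa dL-K_X$ and $\kappa dL-K_X-S$ are ample for every $S$. The Koszul complex on $G_1,G_2,G_3$ and the equation of $S$ is exact. After twisting by $\Oc_X(j)$, its terms have no higher cohomology by Kodaira vanishing. Hence it remains exact on global sections.
\end{proof}

\begin{proposition}\label{prop:35}
There is $0<\eta<1/4$, depending only on $(X,L)$, such that the following holds for $k\gg0$. Let $[s]\in\V_\delta(\E(k))$ and let $S\subset X$ be a reduced surface of degree $d\le\eta k$. Then $C\cap S$ is finite, and
$$H_Y(j)\ge\tfrac35|Y|\qquad\text{for all }Y\subset\Sigma\cap S\text{ and all }j\ge(1-\eta)k.$$
\end{proposition}

\begin{proof}
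Fix $m\ge0$ such that $\E^\vee(m)$ is globally generated and put $b=k+m$. Then $\Ii_C(b)$ is globally generated. We assume $\eta k\ge m+1$, and we write $O(\eta)$ for a quantity bounded by $\eta$ times a constant depending only on $\kappa$.

If $C\subset S$, cutting $S$ with a general section of $\Ii_C(b)$ gives $\deg C\le db<k^2$, against \eqref{eq:deg}. As $C$ is irreducible, $C\cap S$ is finite. Two general sections of $\Ii_C(b)$ cut on $S$ a finite scheme of length $b^2d$ containing $C\cap S$. The scheme $C\cap S$ has length at least two at each node of $C$ on $S$. Thus
\begin{equation}\label{eq:half}
|Y|\le b^2d/2.
\end{equation}

Suppose first that $S$ is irreducible and $Y\ne\emptyset$. We prove the inequality in degree $j_0=\lfloor(1-2\eta)k\rfloor$. Let $G\in I_Y\setminus I_S$ be homogeneous of the least possible degree $a$. Then $a\le b$. For $d\le i<a$, a general projection of $S$ to $\Pt$ gives
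$$H_Y(i)=\dim(R/I_S)_i\ge\binom{i+3}3-\binom{i-d+3}3\ge\frac{d(i-d)^2}2.$$
Since $H_Y$ is non-decreasing, \eqref{eq:half} yields
\begin{equation}\label{eq:low}
\frac{H_Y(i)}{|Y|}\ge\frac{\min\{i,a\}^2}{b^2}-O(\eta)\qquad\text{for all }i\ge0.
\end{equation}

Let $\ell,\ell'\in R_1$ and $G'\in H^0(\Ii_C(b))$ be general, and put $a'=a+\kappa d$. The ring $A=R/(I_Y,\ell)$ satisfies $\dim A_i=H_Y(i)-H_Y(i-1)$. By Lemma \ref{lem:koszul} applied to $(G,\ell,\ell')$, the map $\ell':A_{i-1}\to A_i$ is onto for $i\ge a'+2$. By the same lemma applied to $(G,G',\ell)$, we have $A_i=0$ for $i>a'+b$. Therefore $H_Y$ is concave on the integers $i\ge a'$, and $H_Y(a'+b)=|Y|$.

If $j_0\le a'$, then \eqref{eq:low} gives $H_Y(j_0)/|Y|\ge1-O(\eta)$. Otherwise $a'<j_0\le a'+b$. Put $x=a/b\in[0,1]$. Concavity and \eqref{eq:low} give
$$1-\frac{H_Y(j_0)}{|Y|}\le\frac{a'+b-j_0}{b}\Bigl(1-\frac{H_Y(a')}{|Y|}\Bigr)\le x(1-x^2)+O(\eta).$$
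The maximum of $x(1-x^2)$ on $[0,1]$ is $2/(3\sqrt3)<2/5$. So $H_Y(j_0)\ge\frac35|Y|$ in both cases, if $\eta$ is small in terms of $\kappa$.

In general, let $S_1,\dots,S_n$ be the components of $S$, and let $Y_i$ be the set of points of $Y\cap S_i$ outside $S_1\cup\dots\cup S_{i-1}$. A general cone over this union gives $q_i\in R_d$ vanishing on it and at no point of $Y_i$. The evaluation of the spaces $q_iR_{j_0}$ on $Y$ is block triangular. Hence
$$H_Y(j_0+d)\ge\sum_iH_{Y_i}(j_0)\ge\tfrac35|Y|,$$
and $j_0+d\le(1-\eta)k$.
\end{proof}

Next we place the badly separated points of a finite set on the smooth loci of surfaces that depend on few parameters.

\begin{proposition}\label{prop:strata}
Let $u\ge1$ and let $Z\subset X$ be a finite set, not separated in degree $u$, with $48|Z|\le u^3$. Then there are an integer $\sigma\ge1$, a partition $Z=Z_0\sqcup\dots\sqcup Z_n$ (with possibly empty parts), and non-zero sections $h_i\in R_{\sigma_i}$, $1\le i\le n$, such that:
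\begin{itemize}
\item[(i)] $Z_0$ is separated in degree $u$;
\item[(ii)] $h_i$ vanishes, with non-zero differential, at each point of $Z_i$, and vanishes at no point of $Z_0\cup\dots\cup Z_{i-1}$;
\item[(iii)] $1\le\sigma_i\le\sigma$ and $\sum\sigma_i\le10\sigma$;
\item[(iv)] the number $\delta'=|Z\setminus Z_0|$ satisfies $\delta'\ge u+2$, $\ \sigma^3\le6\delta'$ and $u\sigma^2\le48\delta'$.
\end{itemize}
\end{proposition}

\begin{proof}
A general projection $X\to\Pt$ is finite, and it is injective on $Z$ and \'etale at its points. We identify $Z$ with its image, which we may assume to lie in $\mathbb A^3$, and construct the $h_i$ as forms on $\Pt$.

Let $Z'\subset Z$ be the set of points that cannot be separated from the rest of $Z$ by a form of degree $u$. It is non-empty, and it is the support of a general linear relation among the values of these forms on $Z$. Let $A_j\subset\CC^{Z'}$ be the space of restrictions of polynomials of degree at most $j$. Then $A_u$ contains the characteristic function of no point. In particular $|Z'|\ge u+2$. Let $\sigma$ be the least degree of a surface containing $Z'$. Then
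$$\sigma^3/6\le\dim A_{\sigma-1}\le|Z'|,$$
and so $2\sigma\le u$.

\smallskip
\noindent{\em Step 1: $u\sigma^2\le48|Z'|$.} We claim that, if $U,V\subset\CC^{Z'}$ are subspaces containing $1$ and $UV\subset A_{\lfloor u/2\rfloor}$, then
\begin{equation}\label{eq:kneser}
\dim UV\ge\dim U+\dim V-2|Z'|/u.
\end{equation}
The argument is the usual proof of the linear Kneser theorem (cf.\ \cite{MZ}), by induction on $\dim V$. Suppose that $xV\not\subset U$ for some invertible $x\in U$. Then $U'=U+xV$ and $V'=V\cap x^{-1}U$ contain $1$ and have the same sum of dimensions as $U$ and $V$. Moreover $U'V'\subset UV$ and $\dim V'<\dim V$, so induction applies.

Otherwise $UV=U$, because the invertible elements span $U$. Then $U$ contains the algebra generated by $V$. This algebra is spanned by the characteristic functions of the blocks of a partition of $Z'$. Each block has more than $u/2$ points: if not, its characteristic function times a polynomial of degree at most $u/2$ would be the characteristic function of a point, and would lie in $A_u$. Hence $\dim V\le2|Z'|/u$, and \eqref{eq:kneser} follows.

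Put $l=\lfloor u/(2\sigma)\rfloor\ge u/(4\sigma)$. Repeated use of \eqref{eq:kneser} gives
$$|Z'|\ge\dim A_{l\sigma}\ge l\sigma^3/6-2l|Z'|/u\ge u\sigma^2/24-|Z'|,$$
as required.

\smallskip
\noindent{\em Step 2: the forms $h_i$.} We construct a list $h_1,\dots,h_n$ such that $h_1$ vanishes on $Z'$, every point of $Z$ that is singular on $h_i=0$ lies on $h_{i+1}=0$, and no point of $Z$ is singular on $h_n=0$.

Start with a form $g_0\neq0$ of degree $\sigma$ vanishing on $Z'$, and let $\mu=\max_{p\in Z}\mult_pg_0$. Let $g_{j+1}$ be a general linear combination of the partial derivatives of $g_j$. Using Euler's formula at the points of multiplicity zero, we get
$$\mult_pg_j=\max\{\mult_pg_0-j,0\}\qquad(p\in Z,\ j<\mu).$$
Put $g_0,\dots,g_{\min\{\mu,5\}-1}$ in the list, and stop if $\mu\le5$. Otherwise the points of $Z$ singular on $g_4=0$ are those of multiplicity at least $6$ on $g_0=0$. By Theorem \ref{thm:ELS}, a non-zero form of degree at most $\frac12\deg g_0$ vanishes at all of them. Continue with this form in place of $g_0$. The process ends, and the sum of the degrees is at most $5(\sigma+\sigma/2+\cdots)=10\sigma$. This gives (iii).

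Let $Z_i$ be the set of $p\in Z$ for which $h_i$ is the last form in the list vanishing at $p$. Let $Z_0$ be the set of points where none vanishes. Then (ii) holds by construction. Since $Z_0\subset Z\setminus Z'$, we also get (i) and (iv).
\end{proof}

\section{Irreducibility and normality of $\V_\delta(\E(k))$}\label{S:4}

In this section $\F=\E(k)$ and $u=\lfloor k/3\rfloor$. Let $\V^\circ_\delta\subset\V_\delta(\F)$ be the open subset where $\Sigma$ is separated in degree $u$.

\begin{proposition}\label{prop:codim}
There is $\varepsilon>0$, depending only on $(X,L)$, such that for $k\gg0$ and $\delta\le\varepsilon k^3$ every component of $\V_\delta(\F)\setminus\V^\circ_\delta$ has codimension at least $\delta+k/30$ in $\Pp(H^0(\F))$.
\end{proposition}

\begin{proof}
Let $\eta$ be as in Proposition \ref{prop:35}, and let $M\geq1$ be such that $\dim R_j\le Mj^3$ for all $j\ge1$. Put
$$\rho=\min\Bigl\{\frac\eta{20},\ \frac\eta{L^3},\ \frac1{19200M}\Bigr\},\qquad\varepsilon=\frac{\rho^3}6.$$
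We may assume $u\ge k/4$, so that $48\delta\le u^3$. Let $W\subset H^0(\F)\setminus\{0\}$ be the cone over a component as in the statement, with its reduced structure.

\smallskip
\noindent{\em Step 1: auxiliary surfaces.} Let $s$ be a general point of $W$. Near $s$ the variety $W$ is smooth, the nodes move holomorphically, and the numbers $H_Y(j)$, for $Y\subset\Sigma$ and $j\le k$, are constant. Apply Proposition \ref{prop:strata} to $Z=\Sigma$. By (iv), $\sigma\le\rho k$. By the constancy of the $H_Y(j)$, each $h_i$ extends to a holomorphic family $h_i(s')\in R_{\sigma_i}$, for $s'\in W$ near $s$, vanishing at the nodes of $V(s')$ that correspond to $Z_i$.

Properties (i)--(iv) persist near $s$. The surface $h_i(s')=0$ has degree at most $\sigma L^3\le\eta k$, so it meets $V(s')$ in a finite scheme. The length of this scheme at a moving node is upper semicontinuous. After moving $s$ slightly, we may therefore assume that {\em these lengths are constant near $s$}, for every $i\geq1$ and every node in $Z_i$.

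Let $T\subset H^0(\F)$ be the tangent space to $W$ at $s$. Let $T'\subset T$ be the kernel of the differential of $s'\mapsto(h_1(s'),\dots,h_n(s'))$. By (iii) and (iv),
\begin{equation}\label{eq:moduli}
\dim T/T'\le M\sum\sigma_i^3\le10M\sigma^3\le480M\frac\sigma u\,\delta'\le\frac{\delta'}{10}.
\end{equation}

\smallskip
\noindent{\em Step 2: conditions satisfied by $T'$.} For $i\ge1$ write $Z_i=Z_i^{\rm tan}\sqcup Z_i^{\rm tr}$. Here, in the notation \eqref{eq:node}, $p\in Z_i^{\rm tan}$ if and only if $dh_i(p)$ and $dg(p)$ are proportional. We claim that every $t\in T'$ satisfies the following:
\begin{itemize}
\item[(a)] $\lambda_p(t(p))=0$ for all $p\in\Sigma$;
\item[(b)] $t(p)=0$ for all $p\in Z_i^{\rm tan}$;
\item[(c)] if $p\in Z_i^{\rm tr}$ and $t=h_it'$ near $p$, then $\lambda_p(t'(p))=0$.
\end{itemize}

Take an arc $s_\tau=s+\tau t+O(\tau^2)$ in $W$. Let $p_\tau$ be the node near $p$, and $\dot p$ its velocity at $\tau=0$. Differentiating $s_\tau(p_\tau)=0$ gives $t(p)=-ds(\dot p)$, which proves (a). If $p\in Z_i$ with $i\ge1$, then $h_i(s_\tau)=h_i+O(\tau^2)$ vanishes at $p_\tau$, so $dh_i(\dot p)=0$. For $p\in Z_i^{\rm tan}$ this means $ds(\dot p)=0$, which proves (b).

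For (c), take local coordinates $(x,y,z)$ at $p$ with $y=g$ and $z=h_i$. Write $s_\tau=(f_\tau,g_\tau)$, so that
$$f_\tau=f+\tau zt'_1+O(\tau^2),\qquad g_\tau=y+\tau zt'_2+O(\tau^2).$$
The smooth curve $g_\tau=h_i(s_\tau)=0$ is parametrized by $x$, and on it $y$ and $z$ are $O(\tau^2)$. So the restriction of $f_\tau$ to this curve has the form $\varphi_\tau(x)=\varphi_0(x)+O(\tau^2)$. By Step 1, $\varphi_\tau$ vanishes at $x(p_\tau)$ to a finite order $\mu$ independent of $\tau$. Differentiating $\varphi_\tau^{(\mu-1)}(x(p_\tau))=0$ with respect to $\tau$ gives $\varphi_0^{(\mu)}(0)\,dx(\dot p)=0$. Hence $\dot p=0$. Finally, $df_\tau\wedge dg_\tau$ vanishes at $p_\tau$. Differentiating this, and using $\dot p=0$ and $df(p)=0$, we get $t'_1(p)\,dz\wedge dy=0$. This proves (c).

\smallskip
\noindent{\em Step 3: counting the conditions.} Choose general $v_1,v_2\in H^0(\E)$. At each $p\in\Sigma$ they form a basis of the fibre, and $\lambda_p(v_1(p))\ne0$. For $0\le i\le n$ put $q_i=\prod_{l>i}h_l$. Consider the sections
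$$t=q_0^2\alpha_0v_1+\sum_{i=1}^nq_i^2\bigl(\alpha_iv_1+\beta_iv_2+h_i\gamma_iv_1\bigr)\in H^0(\F),$$
where the coefficients $\alpha_i,\beta_i,\gamma_i\in R$ have the appropriate degrees. These degrees are at least $k-20\sigma\ge(1-\eta)k\geq u$. Let $\alpha_i$, $\beta_i$, $\gamma_i$ vary in fixed complements of the spaces of sections vanishing on $Z_i$, $Z_i^{\rm tan}$, $Z_i^{\rm tr}$, respectively. By (i) and Proposition \ref{prop:35}, the space of coefficients has dimension at least
$$|Z_0|+\frac35\sum_{i=1}^n\bigl(|Z_i|+|Z_i^{\rm tan}|+|Z_i^{\rm tr}|\bigr)=\delta+\frac{\delta'}5.$$

We show that this space injects into $H^0(\F)/T'$. Suppose that $t\in T'$, and let $i$ be the largest index with a non-zero coefficient. By (ii), $q_i$ has no zero on $Z_i$. If $i=0$, then (a) shows that $\alpha_0$ vanishes on $Z_0$, so $\alpha_0=0$, a contradiction. If $i\ge1$, all the terms of smaller index are divisible by $h_i^2$. By (b), $\beta_i$ vanishes on $Z_i^{\rm tan}$, so $\beta_i=0$. By (a), $\alpha_i$ then vanishes on $Z_i$, so $\alpha_i=0$. Now $t=h_it'$ with $t'\equiv q_i^2\gamma_iv_1$ modulo $h_i$. By (c), $\gamma_i$ vanishes on $Z_i^{\rm tr}$, so $\gamma_i=0$. This is again a contradiction.

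Thus $\codim T'\ge\delta+\delta'/5$. By \eqref{eq:moduli} and (iv),
$$\codim W\ge\delta+\frac{\delta'}{10}\ge\delta+\frac{u+2}{10}\ge\delta+\frac k{30}.\qedhere$$
\end{proof}

We can now prove the first main result.

\begin{theorem}\label{thm:cubic}
Let $X$ be a smooth projective threefold and $L$ a very ample line bundle on $X$. There is $\varepsilon>0$ such that the following holds for every globally generated rank-two bundle $\E$ on $X$. For $k\gg0$ and $0\le\delta\le\varepsilon k^3$, the scheme $\V_\delta(\E(k))$ is a non-empty, irreducible, normal local complete intersection of dimension $h^0(\E(k))-1-\delta$. Its singular locus has codimension at least $k/30$ in it.
\end{theorem}

\begin{proof}
Take $\varepsilon$ as in the proof of Proposition \ref{prop:codim}. As $\varepsilon<1/200$, non-emptiness follows from Corollary \ref{cor:construct}. Every component of $\V_\delta(\F)$ has codimension at most $\delta$, so $\V_\delta^\circ$ is dense by Proposition \ref{prop:codim}.

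If a finite set $Z\subset X$ is separated in degree $u$, then
\begin{equation}\label{eq:jets}
H^0(\F)\longrightarrow H^0(\F/\Ii_Z^2\F)\quad\text{is surjective}.
\end{equation}
To see this, multiply the squares of the separating sections by sections of $\E(k-2u)$, which generate $1$-jets. By \eqref{eq:reg}, all the points of $\V_\delta^\circ$ are regular. Hence $\V_\delta(\F)$ has pure codimension $\delta$. Being locally defined by $\delta$ equations, it is a local complete intersection. Its singular locus is disjoint from $\V_\delta^\circ$, so it has codimension at least $k/30$. For $k\ge60$, normality follows from Serre's criterion.

It remains to show that $\V_\delta^\circ$ is irreducible. Consider the tuples $(p_i,[\lambda_i])_{1\le i\le\delta}$, where $\lambda_i$ is a non-zero linear form on the fibre of $\F$ at $p_i$, and the $p_i$ are distinct and separated in degree $u$. They form an open subset $\Omega$ of the irreducible variety $\Pp_X(\F)^\delta$. By \eqref{eq:jets}, the equations $s(p_i)=0$ and $\lambda_i\circ ds(p_i)=0$ are $5\delta$ independent linear conditions on $s\in H^0(\F)$. They therefore define a vector bundle over $\Omega$. By the local description in Section \ref{S:1}, the condition $[s]\in\V_\delta(\F)$ is open on its total space. This open subset is irreducible and maps onto $\V_\delta^\circ$.
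\end{proof}

\begin{remark}
The open subset just considered dominates $X^\delta$. So the nodes of a very general member of $\V_\delta(\E(k))$ are very general points of $X$. This property is a hypothesis in the cubic bound of \cite[Theorem 5.9]{F1}.
\end{remark}

\section{The exact uniform bound for regularity}\label{S:5}

Let $\K$ be the kernel of $H^0(\E)\otimes\Oc_X\to\E$, and fix $m_0$ such that $\K(m_0)$ is globally generated. We show that every non-regular point with few nodes comes from an obstructing pair.

\begin{proposition}\label{prop:structure}
Let $k\ge\max\{1,2m_0-3\}$ and $n\ge1$, and suppose that $\delta<n(k+3-n)$. If $[s]\in\V_\delta(\E(k))$ is not regular, there is a reduced curve $\Gamma\subset X$ of degree less than $n$ such that $(\Gamma,s)$ is an obstructing pair.
\end{proposition}

\begin{proof}
Put $\F=\E(k)$. Replacing $n$ by $k+3-n$ if the latter is smaller, we may assume $2n\le k+3$. By \eqref{eq:reg} there is a non-trivial relation among the $\lambda_p$. Let $Z\subset\Sigma$ be its support. Apply the relation to the sections $Gv$, where $v\in H^0(\E)$ is general and $G$ is a form of degree $k$. We find that no form of degree $k$ separates a point of $Z$ from the others.

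\smallskip
\noindent{\em Step 1: a curve through $Z$.} Let $\Delta$ be as in Theorem \ref{thm:BGM}. Then $\Delta(k+1)>0$. Since
$$|Z|<n(k+3-n)=\sum_{i=0}^{k+1}\min\{i+1,\,n,\,k+2-i\},$$
there is $i\le k+1$ with $\Delta(i)\le\min\{i,\,n-1,\,k+1-i\}$. From $i$ on, $\Delta$ is non-increasing. It cannot drop at each of the next $k+1-i$ steps, because $\Delta(k+1)>0$. Hence
$$1\le\Delta(j)=\Delta(j+1)\le\min\{j,n-1\}\qquad\text{for some }j\le k.$$
By Theorem \ref{thm:BGM}, $Z$ lies on a reduced one-dimensional scheme $D\subset\Pp^r$ of degree less than $n$ such that the forms of degree $k$ surject onto $H^0(\Oc_D(k))$. No point of $Z$ is isolated in $D$, since such a point could be separated from the others. Discarding the isolated points, we may assume that $D$ is a curve. Note that $2\deg D\le k+1$.

\smallskip
\noindent{\em Step 2: the curve may be taken in $X$.} This is automatic if $D\subset X$, but $D$ has been constructed in $\Pp^r$. Write the relation as $\sum_{p\in Z}\lambda_p=0$, after rescaling the $\lambda_p$. For each $v\in H^0(\E)$, the functional $G\mapsto\sum_p\lambda_p(Gv(p))$ on $H^0(\Oc_Z(k))$ vanishes on $H^0(\Oc_D(k))$. By duality on $D$ there is a homomorphism $\theta_v:\Ii_{Z/D}(k)\to\omega_D$ such that
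\begin{equation}\label{eq:res}
\Res_p\theta_v(G)=\lambda_p(Gv(p))\qquad\text{for all $p\in Z$ and all local sections $G$ of }\Oc_D(k).
\end{equation}
It is unique, hence linear in $v$, because $H^0(\omega_D(-k))=0$ by Lemma \ref{lem:omega}. For general $v$ it is non-zero. Let $\Gamma$ be the union of the components of $D$ on which the general $\theta_v$ is non-zero, and let $d=\deg\Gamma$. All the $\theta_v$ take values in $\omega_\Gamma\subset\omega_D$, and $Z\subset\Gamma$ by \eqref{eq:res}.

Let $\Gamma_1$ be the union of the components of $\Gamma$ contained in $X$. We claim that $\Gamma_1=\Gamma$ as soon as $X$ is cut out, as a scheme, by forms of degree at most $k+2-d$. Indeed, if $P$ is such a form, then $P$ vanishes on $Z$. So $P\theta_v$ is a regular section of $\omega_\Gamma(\deg P-k)$, and it is zero by Lemma \ref{lem:omega}. Thus $P$ vanishes on $\Gamma$. As $k+2-d\ge(k+3)/2\ge m_0$, it suffices that $X$ be cut out in degree $m_0$.

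{\em We therefore include in the choice of $m_0$, here and in the statement in the Introduction, the requirement that $X\subset\Pp^r$ be cut out by forms of degree at most $m_0$.} This requirement is empty for $X=\Pt$. With it, $\Gamma\subset X$.

\smallskip
\noindent{\em Step 3: the map $\theta$.} Together the $\theta_v$ define a map from $H^0(\E)\otimes\Oc_X(k)$ to the rational differentials on $\widetilde\Gamma$. By \eqref{eq:res}, it sends $\K(k)$ into $\omega_\Gamma$. But $\K(k)$ is a quotient of a sum of copies of $\Oc_X(k-m_0)$, and $k-m_0\ge(k-3)/2\ge d-2$. By Lemma \ref{lem:omega}, the map vanishes on $\K(k)$. It therefore factors through $\F$ and, again by \eqref{eq:res}, restricts to
$$\theta:\F^\Sigma\longrightarrow\omega_\Gamma,$$
non-zero on each component of $\Gamma$.

The curve $C$ is irreducible and singular, so $\deg C\ge\max\{k^2,3\}>d$. Thus $C\cap\Gamma$ is finite and $(\Gamma,s)$ is admissible, with $N=\Sigma\cap\Gamma$. Near $\Gamma$ we have $\F^\Sigma=\F^N$.

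\smallskip
\noindent{\em Step 4: $\theta(s)=0$.} Let $\nu_i:\widetilde\Gamma_i\to\Gamma$ be the normalization of a component of degree $d_i$, and let $B_i$ be the divisor on $\widetilde\Gamma_i$ defined by $\Ii_\Sigma$. By Lemma \ref{lem:omega}, $\theta$ induces a non-zero map from $\F^\Sigma$ to $\nu_{i*}\nu_i^*\Oc(d-3)$. Compose it with the map $\Ii_\Sigma(k)\to\F^\Sigma$ given by a general $v\in H^0(\E)$. We obtain a non-zero map $\nu_i^*\Oc(k)(-B_i)\to\nu_i^*\Oc(d-3)$, so
$$\deg B_i\ge(k+3-d)d_i.$$
On the other hand, \eqref{eq:node} shows that $s$ is a section of $\Ii_\Sigma\cdot\F^\Sigma$. So $\theta(s)$ induces a section of $\nu_i^*\Oc(d-3)(-B_i)$. This line bundle has degree at most $(2d-6-k)d_i<0$. Hence $\theta(s)=0$.
\end{proof}

By Remark \ref{rem:exist} we can define $e=e(X,\E,L)\ge1$ as the least degree of an obstructing pair. Let $c=c(X,\E,L)$ be the infimum of the weights of the obstructing pairs of degree $e$.

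\begin{theorem}\label{thm:exact}
Let $X$ be a smooth projective threefold, $\E$ a globally generated rank-two bundle and $L$ a very ample line bundle on $X$. Let $m_0$ be such that $\K(m_0)$ is globally generated and $X\subset\Pp^r$ is cut out by forms of degree at most $m_0$. Then $c$ is an integer, $c\ge e(3-e)$, and the following hold.
\begin{itemize}
\item[(i)] If $k\ge\max\{1,2m_0-3\}$ and $\delta<n(k+3-n)$ for some integer $1\le n\le e$, then $\V_\delta(\E(k))$ is regular at each point.
\item[(ii)] For $k\gg0$ and $\delta\le k^3/200$, the scheme $\V_\delta(\E(k))$ is regular at each point if and only if $\delta<ek+c$.
\end{itemize}
\end{theorem}

\begin{proof}
Part (i) follows from Proposition \ref{prop:structure}. If an obstructing pair has degree $e$ and weight $w$, then $\V_{ek+w}(\E(k))$ has a non-regular point for $k\gg0$, by Corollary \ref{cor:construct}. By (i), $w\ge e(3-e)$. So the infimum $c$ is attained, and the same corollary gives a non-regular point whenever $ek+c\le\delta\le k^3/200$.

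Conversely, suppose that $[s]$ is not regular and $\delta<ek+c$. For $k\gg0$ we have $ek+c\le(e+1)(k+2-e)$. Proposition \ref{prop:structure}, with $n=e+1$, gives an obstructing pair $(\Gamma,s)$ of degree at most $e$, hence equal to $e$. Its weight is at most $\delta-ek<c$, a contradiction.
\end{proof}

\begin{remark}\label{rem:higgs}
If $(\Gamma,s_0)$ is obstructing, then $v\mapsto s_0\otimes\theta(v)$ has no poles, because $s_0$ vanishes on $N$. It is a non-zero homomorphism
$$\phi:\E|_\Gamma\longrightarrow\E|_\Gamma\otimes\omega_\Gamma$$
with $\phi^2=0$. This gives lower bounds for $e$. For example, $e=1$ forces $X$ to contain a line on which $\E$ splits as $\Oc(a_1)\oplus\Oc(a_2)$ with $|a_1-a_2|\ge2$. If there is no such line, (i) already replaces $(*)$ by $\delta\le2k+1$.
\end{remark}

\section{Examples and sharpness of the bounds}\label{S:6}

We first show that Theorem \ref{thm:cubic} never extends to the whole range in which the expected dimension is positive.

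\begin{proposition}\label{prop:excess}
Let $a=\lfloor(k-1)/2\rfloor$ and $\delta=a^2kL^3$, so that $\delta\sim\frac34h^0(\E(k))$. For $k\gg0$, the scheme $\V_\delta(\E(k))$ has a component of dimension greater than $h^0(\E(k))-1-\delta$.
\end{proposition}

\begin{proof}
Let $s_0\in H^0(\E)$ be general and let $\Gamma$ be the intersection of two general members of $|\Oc_X(a)|$. Apply Proposition \ref{prop:construct} with $Y=\emptyset$. The sections $\psi s_0+t$ fill a vector space whose general member lies in $\V_\delta(\E(k))$. Its dimension is at least $\dim R_k\sim L^3k^3/6$. The expected dimension is asymptotic to $(\frac13-\frac14)L^3k^3=L^3k^3/12$.
\end{proof}

Next we compute the threshold for complete intersections in $\Pt$.

\begin{proposition}\label{prop:ci}
Let $X=\Pt$, $L=\Oc(1)$ and $\E=\Oc\oplus\Oc(m)$, with $m\ge0$. Then $e=\max\{1,3-m\}$ and $c=em$.
\end{proposition}

\begin{proof}
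By Remark \ref{rem:higgs}, an obstructing pair has $H^0(\omega_\Gamma(m))\ne0$. Lemma \ref{lem:omega} then gives $\deg\Gamma\ge3-m$. Conversely, let $\Gamma$ be a smooth plane curve of degree $d=\max\{1,3-m\}$, and let $s_0=(0,1)\in H^0(\E(-m))$. The first projection, followed by a non-zero map $\Oc(-m)\to\omega_\Gamma=\Oc_\Gamma(d-3)$, shows that $(\Gamma,s_0)$ is obstructing. Its weight is $dm$. So $e=d$ and $c\le em$. If $m\le2$, then $em=e(3-e)$, and Theorem \ref{thm:exact} gives $c=em$.

Let $m\ge3$, and let $(\Gamma,s_0)$ be any obstructing pair with $\Gamma$ a line. Write $s_0=(f,g)$, with $f$ and $g$ of degrees $k_0$ and $k_0+m$, and write $\theta=(\theta_1,\theta_2)$. For degree reasons, the only non-zero entry of $\phi$ is $g\theta_1$. Hence $\theta_1\ne0$, $\theta_2=0$ and $f|_\Gamma=0$. Each partial derivative $\partial_is_0$ is a section of $\E(k_0)^N(-1)$, so
$$\theta_1\partial_if\in H^0(\omega_\Gamma(-1))=0.$$
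Thus $f$ vanishes to order at least two along $\Gamma$. Every zero of $g|_\Gamma$ is therefore a node of $V(s_0)$. It is a simple zero, because the direction of $\Gamma$ lies in the kernel of the Hessian of $f$. So $|N|=k_0+m$, and the weight is $m$.
\end{proof}

\begin{remark}
Here one can take $m_0=1$. So for every $k\ge1$ the Severi variety of complete intersections of type $(k,k)$ is regular when $\delta<3k$, and that of type $(k,k+1)$ is regular when $\delta<2k+2$. Both bounds are exact for large $k$. For type $(k,k+2)$ and large $k$ there are non-regular points with $k+2$ nodes. Hence $(*)$, shown to be almost sharp in \cite{BC} and \cite{F1}, is exactly the best regularity bound valid for all $(X,\E,L)$ at once.
\end{remark}

\begin{proposition}
For every $d\ge1$ there is a triple $(X,\E,L)$ with $e=d$ and $c=d(3-d)$.
\end{proposition}

\begin{proof}
For $d\le3$ use Proposition \ref{prop:ci} with $m=3-d$. For $d\ge4$, let $\Gamma\subset\Pp^4$ be a smooth plane curve of degree $d$. Let $X$ be a general hypersurface of large degree $n$ containing $\Gamma$. It is smooth. The integral curves of degree less than $d$ in $\Pp^4$ form a bounded family. Each of them imposes at least $n-d+1$ conditions on the forms of degree $n$ through $\Gamma$, because $\Gamma$ is cut out in degree $d$. So for large $n$ the threefold $X$ contains none of them. With $L=\Oc_X(1)$ and $\E=\Oc_X^{\oplus2}$, we get $e\ge d$.

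Let $\ell$ be a general linear form vanishing on $\Gamma$. Let $f$ and $g$ be general forms of degrees $d-4$ and $d-3$, and put $s_0=(\ell f,g)\in H^0(\E(d-3))$. At the zeros of $s_0$ on $\Gamma$ the differential $ds_0$ has rank two, so $(\Gamma,s_0)$ is admissible with $N=\emptyset$. The first projection $\E(d-3)\to\Oc_\Gamma(d-3)=\omega_\Gamma$ kills $s_0$. The pair is therefore obstructing, of degree $d$ and weight $d(3-d)$. We conclude by Theorem \ref{thm:exact}.
\end{proof}

\end{document}
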